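\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide,hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}

\title[Extremal gradient growth]{Extremal growth of the vorticity gradient on the sphere and on the hemisphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cao, Fan and Qin proved that the vorticity gradient of an Euler flow on the sphere or the hemisphere, with vorticity bounded by one, has double-exponential rate at most $2/\pi$, and that this rate is attained on the hemisphere. We show that the two geometries differ at the next order. If the initial gradient is at most $R$, the fastest growth on the hemisphere is $\exp\big(e^{2t/\pi}(\ln R+O(1))\big)$, uniformly in time. On the whole sphere, for $t\ge1$, it is at most $\exp\big(e^{2t/\pi}(\ln R-c\sqrt{\ln R}+O(1))\big)$. We also show that the maximal rate on the hemisphere is attained exactly on an open set of odd data, which contains polynomials.
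\end{abstract}

\maketitle
{\small{\bf Keywords:} Incompressible Euler equation, sphere, vorticity gradient, extremal growth.}

\section{Introduction}

We study the Euler equation on the unit sphere $\Sp\subset\mathbb R^3$ in vorticity form,
\begin{equation}\label{euler}
\partial_t\omega+u\cdot\nabla\omega=0,\qquad
u(x,t)=\frac1{2\pi}\int_{\Sp}\frac{x\wedge y}{|x-y|^2}\,\omega(y,t)\,dA(y),
\end{equation}
with the orientation used in \cite{CFQ}. On the hemisphere $\Sp_+=\Sp\cap\{x_3\ge0\}$, with impermeable equator, the equation is the same once $\omega$ is extended as an odd function of $x_3$. In both cases a Lipschitz datum $\omega_0$ has a unique global Lipschitz solution, by the classical theory; see \cite{MB,T}. We ask how large $\|\nabla\omega(t)\|_\infty$ can be, and how the answer depends on the presence of a boundary.

\subsection{Background}

The double-exponential upper bound for the vorticity gradient originates in the work of Wolibner \cite{W}, H\"older \cite{H} and Yudovich \cite{Y}. Kiselev and \v Sver\'ak \cite{KS} proved that such growth occurs in a disk, and Xu \cite{X} treated other symmetric domains. Zlato\v s \cite{Z2} found the best rate on the half-plane: if $\|\omega_0\|_\infty=1$, then
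\begin{equation}\label{rate}
\limsup_{t\to\infty}\frac{\ln\ln\|\nabla\omega(t)\|_\infty}{t}\le\frac2\pi ,
\end{equation}
and equality holds for some smooth data. Cao, Fan and Qin \cite{CFQ} proved \eqref{rate} on $\Sp$ and $\Sp_+$, and obtained equality on $\Sp_+$. The extremal data of \cite{Z2,CFQ} equal their maximum on an open set. This property is lost under perturbation, and it excludes analytic data.

Much less is known without a boundary. On the torus there are smooth solutions with superlinear growth \cite{D1,JYZ}, $C^{1,\alpha}$ solutions with exponential growth \cite{Z1}, and results on finite time intervals \cite{D2} based on the Bahouri--Chemin cross \cite{BC}. In the plane, Chen and Zhang \cite{CZ} obtained double-exponential growth, and del Pino, Musso and Wei \cite{PMW} arbitrarily fast growth, in both cases with non-integrable vorticity and infinite energy. In the opposite direction, Hoang and Radosz \cite{HR} excluded local double-exponential growth near a symmetric interior saddle, under additional assumptions on the flow. The unconditional upper bounds of \cite{Z2,CFQ} are the same with and without a boundary.

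\subsection{Main results}

The argument of \cite{Z2,CFQ} gives
\begin{equation}\label{old}
\|\nabla\omega(t)\|_\infty\le (CR)^{e^{2t/\pi}}\qquad\text{if }\ \|\omega_0\|_\infty\le1,\quad \|\nabla\omega_0\|_\infty\le R,\quad R\ge1,
\end{equation}
on both $\Sp$ and $\Sp_+$; we recall the proof in Section 2. Here $\nabla$ is the Riemannian gradient. It dominates the gradient in spherical coordinates used in \cite{CFQ}, and agrees with it on the equator, where our lower bounds are obtained.

Our first result improves \eqref{old} for every solution on the whole sphere.

\begin{theorem}\label{T1}
There are absolute constants $c,C>0$ with the following property. Let $R\ge1$, and let $\omega_0\in W^{1,\infty}(\Sp)$ satisfy $\max\omega_0-\min\omega_0\le2$ and $\|\nabla\omega_0\|_\infty\le R$. Then
\begin{equation}\label{new}
\|\nabla\omega(t)\|_\infty\le\Big(CR\,e^{-c\min\{t,1\}\sqrt{\ln R}}\Big)^{e^{2t/\pi}}\qquad\text{for all }t\ge0 .
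\end{equation}
\end{theorem}

On the hemisphere only the constant $C$ in \eqref{old} can be improved. Fix an odd function $\chi\in C^\infty(\mathbb R)$ with $0\le\chi'\le1$ and $\chi=1$ on $[2,\infty)$.

\begin{theorem}\label{T2}
There is an absolute constant $C$ such that, for every $R\ge C$, the solution on $\Sp_+$ with $\omega_0(x)=\chi(Rx_2)$ satisfies
\[
(R/C)^{e^{2t/\pi}}\le\|\nabla\omega(t)\|_\infty\le(CR)^{e^{2t/\pi}}\qquad\text{for all }t\ge0 .
\]
\end{theorem}

The third result shows that equality in \eqref{rate} is stable and does not require a flat maximum. Let $C^1_{\rm odd}$ be the space of functions in $C^1(\Sp_+)$ that are odd in $x_2$. Let $\mathcal C\subset C^1_{\rm odd}$ be the cone of those that are nonnegative for $x_2\ge0$.

\begin{theorem}\label{T3}
There is a set $\mathcal U\subset\mathcal C$, open in $C^1_{\rm odd}$ and dense in $\mathcal C$ for the norm of $W^{1,q}$ for every $q\in[1,2)$, such that each $\omega_0\in\mathcal U$ gives a solution on $\Sp_+$ with
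\begin{equation}\label{exact}
\ln\ln\|\nabla\omega(t)\|_\infty=\frac2\pi\|\omega_0\|_\infty\,t+O(\ln t)\qquad\text{as }t\to\infty .
\end{equation}
In particular, \eqref{exact} holds for some polynomial data.
\end{theorem}

\begin{remark}
We shall see that $\mathcal A(\omega_0)=\lim_{t\to\infty}e^{-2t/\pi}\ln\|\nabla\omega(t)\|_\infty$ exists for every nonconstant Lipschitz datum with $\|\omega_0\|_\infty\le1$. By Theorems \ref{T1} and \ref{T2}, the supremum of $\mathcal A$ under the constraint $\|\nabla\omega_0\|_\infty\le R$ is $\ln R+O(1)$ on $\Sp_+$, and at most $\ln R-c\sqrt{\ln R}+O(1)$ on $\Sp$. For large $R$, every solution on the sphere therefore falls behind the solution of Theorem \ref{T2} by a factor that is itself double-exponential in time.
\end{remark}

\begin{remark}
Theorem \ref{T1} lowers the coefficient of $e^{2t/\pi}$, but it does not lower the constant $2/\pi$ in \eqref{rate}. We do not settle the question, recalled in \cite{CFQ}, of whether a smooth solution on the whole sphere can grow double-exponentially.
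\end{remark}

The proof of Theorem \ref{T1} uses a conflict between two requirements of extremal growth. To produce the largest strain at a particle, the vorticity must resemble the cross $\pm\operatorname{sgn}(z_1z_2)$ at all scales down to $1/\|\nabla\omega\|_\infty$. The same strain makes the vorticity almost constant in the stretching direction at the finest scales, which destroys the cross there. That regularity in one direction removes the logarithm from the velocity gradient is familiar from Chemin's work on vortex patches \cite{Ch}. Here this regularity is created by the flow, in a time of order $(\ln\|\nabla\omega\|_\infty)^{-1/2}$. On the hemisphere the conflict disappears, because the odd extension keeps its jump across the equator.

For Theorem \ref{T2} we follow the method of shrinking regions of \cite{KS,Z2,CFQ}, with a region chosen so that all errors stay bounded. For Theorem \ref{T3} we show in addition that a boundary maximum of the vorticity is repelling in suitably rescaled variables. The solution then creates the plateau that was previously built into the data.

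Theorem \ref{T1} is proved in Section 2, and Theorems \ref{T2} and \ref{T3} in Section 3. Section 4 concerns rotation.

\section{Proof of Theorem \ref{T1}}

\subsection{Properties and notation}

We write $\beta=2/\pi$. The letters $c,C$, and the constants in $O(\cdot)$, are absolute unless stated otherwise. Let $\Sigma$ be $\Sp$ or $\Sp_+$. For Lipschitz data we have $u\in C([0,\infty);C^1(\Sigma))$, and $\omega$ is transported by area-preserving $C^1$ diffeomorphisms. A constant vorticity on $\Sp$ induces no velocity in \eqref{euler}. After subtracting a constant, we may thus assume throughout this section that $|\omega|\le1$. Then $|u|\le C$.

Given $x\in\Sp$ and a unit tangent vector $e$ at $x$, put $n=x\wedge e$. The \emph{chart at $(x,e)$} is
\[
y(z)=\frac{x+z_1e+z_2n}{\sqrt{1+|z|^2}},\qquad |z|\le1 .
\]
This map is $1$-Lipschitz, and $dA=(1+O(|z|^2))\,dz$. We write $\omega(z)$ for $\omega(y(z))$ and set
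\[
k(z)=-\frac1\pi\frac{z_1z_2}{|z|^4},\qquad\text{so that}\qquad \int_{r<|z|<1}|k|\,dz=\beta\ln\frac1r .
\]
We denote by $\nabla u$ the covariant derivative, measured in operator norm, and by $Du$ the tangential differential of $u$ as a map into $\mathbb R^3$.

\subsection{Velocity estimates}

The next lemma is the usual logarithmic estimate with its leading term kept explicit.

\begin{lemma}\label{L1}
Let $\omega$ be Lipschitz on $\Sigma$, with $|\omega|\le1$, and let $G\ge\max\{1,\|\nabla\omega\|_\infty\}$. If $x$ is an interior point of $\Sigma$, then in the chart at $(x,e)$,
\begin{equation}\label{strain}
e\cdot\nabla_eu(x)=\int_{1/G<|z|<1}k(z)\,\omega(z)\,dz+O(1).
\end{equation}
If $\Sigma=\Sp$, then also
\begin{equation}\label{osc}
|Du(x)-Du(x')|\le C\ln(2+G|x-x'|).
\end{equation}
\end{lemma}

\begin{proof}
Differentiate \eqref{euler}. The local term is antisymmetric, so
\[
e\cdot\nabla_eu(x)=-\frac1\pi\,{\rm p.v.}\!\int_{\Sp}\frac{(e\cdot y)(n\cdot y)}{|x-y|^4}\,\omega(y)\,dA(y)
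={\rm p.v.}\!\int_{|z|<1}k\,\omega\,dz+O(1).
\]
We must bound the contribution of $|z|<1/G$. On $\Sp$ it is $O(1)$, because $k$ has mean zero on circles and $|\omega(z)-\omega(0)|\le G|z|$.

On $\Sp_+$ the odd extension satisfies $|\omega(z)-\omega(0)\operatorname{sgn}y_3(z)|\le G|z|$, so it suffices to treat $\operatorname{sgn}y_3(z)$. The equator is a straight line in the chart, at some distance $d\in(0,\infty]$ from the origin. Circles of radius $r<d$ contribute nothing. On a circle of radius $r>d$, the function $\operatorname{sgn}y_3$ agrees with an odd function of $z$ outside a set of angular measure $O(d/r)$. Since $k$ is even, the total contribution is at most $C\int_d^\infty d\,r^{-2}\,dr=C$. This proves \eqref{strain}.

For \eqref{osc}, put $r=|x-x'|+1/G$. Using a cutoff, write $\omega=\omega_1+\omega_2$, where $\omega_1$ is supported in $\{|y-x|\le4r\}$, $\omega_2$ vanishes on $\{|y-x|\le2r\}$, $|\omega_i|\le1$, and $|\nabla\omega_1|\le CG$. The velocity of $\omega_2$ has second derivatives $O(1/r)$ along a shortest geodesic from $x$ to $x'$, so it contributes $O(1)$. In a chart at $x$ or $x'$, the differentiated kernel is the sum of a term $O(|z|^{-1})$ and a kernel homogeneous of degree $-2$ with mean zero on circles. Splitting at $|z|=1/G$ as above shows that $\omega_1$ contributes $O(\ln(2+Gr))$ at each of the two points.
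\end{proof}

The tensor $\nabla u$ has bounded antisymmetric part. By \eqref{strain}, we can therefore fix an absolute constant $\kappa\ge e$ such that, under the assumptions of Lemma \ref{L1},
\begin{equation}\label{defect}
\|\nabla u\|_\infty\le\beta\ln(\kappa G),\qquad
e\cdot\nabla_eu(x)\le\beta\ln(\kappa G)-\int_{1/G<|z|<1}\big(|k|-k\omega\big)\,dz .
\end{equation}
The last integrand is nonnegative. For a solution on $\Sigma$, define
\[
\cL(t)=\ln\big(\kappa\max\{1,\|\nabla\omega(t)\|_\infty\}\big).
\]
Transport of $\omega$ and \eqref{defect} give $\cL(t)\le\cL(t')+\beta\int_{t'}^t\cL$ for $t'\le t$. By Gronwall's inequality,
\begin{equation}\label{mono}
t\mapsto e^{-\beta t}\cL(t)\quad\text{is nonincreasing.}
\end{equation}
This proves \eqref{old} and the existence of $\mathcal A(\omega_0)$.

\subsection{The loss on a short time interval and proof of Theorem \ref{T1}}

The following lemma is the main step.

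\begin{lemma}\label{L2}
There are absolute constants $\delta,\gamma,L_*>0$ such that, for every solution on $\Sp$ and every $L\ge L_*$,
\[
\cL(0)\le L\qquad\Longrightarrow\qquad \cL(\tau)\le Le^{\beta\tau}-\gamma,\quad\text{where }\ \tau=\delta L^{-1/2}.
\]
\end{lemma}

\begin{proof}
We choose $\delta\le1$ first and then $L_*$ large. Put
\[
G=e^L/\kappa,\qquad m(t)=L(e^{\beta t}-1),\qquad G(t)=Ge^{m(t)} .
\]
By \eqref{mono} and \eqref{defect}, for $0\le t\le\tau\le1$,
\begin{equation}\label{basic}
\|\nabla\omega(t)\|_\infty\le G(t),\qquad \|\nabla u(t)\|_\infty\le\beta\ln(\kappa G(t))=m'(t),\qquad \beta Lt\le m(t)\le2Lt .
\end{equation}
In particular, $m(\tau)\le2\delta\sqrt L$.

\emph{Step 1: the flow near a particle.} Fix a trajectory $x(t)$. Pass to the frame that rotates with angular velocity $x(t)\wedge u(x(t),t)$, in which this particle is at rest, and take a chart centered at the particle. The fluid then moves by a planar field $v(z,t)$ with $v(0,t)=0$. The rigid velocity that we subtracted has bounded derivatives, and its covariant derivative vanishes at $x(t)$. Hence $Dv(0,t)$ is the matrix of $\nabla u(x(t),t)$ in an orthonormal basis. Let $\Phi_t$ be the local flow of $v$, and $F(t)=D\Phi_t(0)$. Then $\det F=1$ and
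\begin{equation}\label{prop}
\|F(t)F(t')^{-1}\|\le e^{m(t)-m(t')}\qquad(0\le t'\le t\le\tau).
\end{equation}

Let $\mathbb D$ be the disc $\{|z|\le8e^{2m(\tau)}/G\}$. Its radius is less than $1/L$ when $L$ is large. By \eqref{osc} and \eqref{basic}, on $\mathbb D\times[0,\tau]$,
\[
\|Dv(z,t)-Dv(0,t)\|\le C\ln(2+G(t)|z|)+CL|z|\le\eta:=C'(1+\delta\sqrt L).
\]
For $L\ge\delta^{-2}$ we have $\eta\tau\le2C'\delta^2$. We fix $\delta$ so small that $e^{2C'\delta^2}-1\le1/(10e)$. While a trajectory of $v$ stays in $\mathbb D$, its distance from the origin changes by a factor of at most $2e^{m(\tau)}$, forward or backward in time. Along such a trajectory, Duhamel's formula and \eqref{prop} give
\begin{equation}\label{lin}
\|D\Phi_t-F(t)\|\le e^{m(t)}(e^{\eta t}-1)\le\tfrac1{10}\,e^{m(t)-1}.
\end{equation}

\emph{Step 2: near-maximal stretching makes $\omega$ almost translation invariant.} Suppose that a unit vector $e_0$ satisfies $|F(\tau)e_0|\ge e^{m(\tau)-1}$. By \eqref{prop},
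\begin{equation}\label{stretch}
|F(t)e_0|\ge e^{m(t)-1}\qquad(0\le t\le\tau).
\end{equation}
Put $e_t=F(t)e_0/|F(t)e_0|$. Fix $t\le\tau$ with $m(t)\ge1$, and let $0<\rho\le1/G$. Define
\[
h=\frac{\rho}{|F(t)e_0|}\le\frac1G,\qquad \Theta(z)=\Phi_t\big(\Phi_t^{-1}(z)+he_0\big)\quad\text{for }|z|\le1/G .
\]
The segment from $\Phi_t^{-1}(z)$ to $\Phi_t^{-1}(z)+he_0$ lies within $3e^{m(\tau)}/G$ of the origin, so its image stays in $\mathbb D$ up to time $t$. Integrating \eqref{lin} along this segment and using \eqref{stretch}, we obtain
\begin{equation}\label{shift}
|\Theta(z)-z-\rho e_t|\le\rho/10 .
\end{equation}
Since $\omega$ is transported,
\begin{equation}\label{same}
|\omega(\Theta(z),t)-\omega(z,t)|\le Gh\le1 .
\end{equation}
The map $\Theta$ is injective. Its Jacobian is at least $1/2$, because $\Phi_t$ preserves $dA$, whose density on $\mathbb D$ is close to one.

\emph{Step 3: the strain is not maximal.} Rotate the chart so that $e_t$ is the first coordinate vector. Let $B$ be the disc with center $(-\rho/2,\rho/2)$ and radius $\rho/10$. By \eqref{shift}, $\Theta(B)$ lies in the disc with center $(\rho/2,\rho/2)$ and radius $\rho/5$. Both sets lie in the annulus $\{\rho/2<|z|<\rho\}$. Moreover $k\ge c\rho^{-2}$ on $B$ and $k\le-c\rho^{-2}$ on $\Theta(B)$. Hence, by \eqref{same},
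\begin{align*}
\int_{\rho/2<|z|<\rho}\big(|k|-k\omega\big)\,dz
&\ge\frac c{\rho^2}\Big(\int_B(1-\omega)\,dz+\int_{\Theta(B)}(1+\omega)\,dz\Big)\\
&\ge\frac c{2\rho^2}\int_B\big(2-\omega+\omega\circ\Theta\big)\,dz\ \ge\ c_1,
\end{align*}
with $c_1>0$ absolute. At least $m(t)-1$ of the disjoint annuli with $\rho=2^{-j}/G$, $j\ge0$, lie in $\{|z|>1/G(t)\}$. Therefore \eqref{defect} yields
\[
\frac d{dt}\ln|F(t)e_0|=e_t\cdot\nabla_{e_t}u(x(t),t)\le m'(t)-c_1\big(m(t)-1\big).
\]
By \eqref{basic}, this inequality also holds when $m(t)<1$. Integrating and using $m(t)\ge\beta Lt$, we get for large $L$
\[
\ln|F(\tau)e_0|\le m(\tau)-c_1\big(\tfrac12\beta\delta^2-\tau\big)\le m(\tau)-\tfrac14c_1\beta\delta^2 .
\]

Set $\gamma=\min\{1,c_1\beta\delta^2/4\}$. Whether or not $e_0$ satisfies the assumption of Step 2, we have $|F(\tau)e_0|\le e^{m(\tau)-\gamma}$. Since $\det F=1$, this gives $\|F(\tau)^{-1}\|=\|F(\tau)\|\le e^{m(\tau)-\gamma}$. The particle was arbitrary, so $\|\nabla\omega(\tau)\|_\infty\le Ge^{m(\tau)-\gamma}$. The right-hand side exceeds one for large $L$, and the lemma follows.
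\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Increase $L_*$ so that $\beta\delta\sqrt{L_*}\ge\gamma$, and put $L_0=\ln(\kappa R)$. If $L_0<L_*$, then \eqref{new} follows from \eqref{mono} by enlarging $C$. Otherwise define $t_0=0$ and
\[
t_{j+1}=t_j+\delta L_j^{-1/2},\qquad L_{j+1}=L_je^{\beta(t_{j+1}-t_j)}-\gamma .
\]
Then $L_{j+1}\ge L_j+\beta\delta\sqrt{L_j}-\gamma\ge L_j$, so $t_j\le j\delta L_0^{-1/2}$. By Lemma \ref{L2} and induction, $\cL(t_j)\le L_j$. Given $t\ge0$, let $N=\lfloor\min\{t,1\}\sqrt{L_0}/\delta\rfloor$. Then $t_N\le\min\{t,1\}$, and \eqref{mono} gives
\[
e^{-\beta t}\cL(t)\le e^{-\beta t_N}L_N=L_0-\gamma\sum_{j=1}^Ne^{-\beta t_j}\le L_0-\gamma e^{-\beta}N .
\]
This implies \eqref{new}.
\end{proof}

\section{Proofs of Theorems \ref{T2} and \ref{T3}}

In this section $\omega$ is a Lipschitz solution on $\Sp_+$ that is odd in $x_2$ and satisfies $0\le\omega\le1$ for $x_2\ge0$. These properties are preserved by the flow.

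\subsection{Coordinates and velocity estimates}

The stereographic coordinate $z=(x_2+ix_3)/(1+x_1)$ maps $\{x_2,x_3>0\}$ onto the quadrant $Q=\{z_1,z_2>0\}$, and the equator to the real axis. The metric is $4J^{-1}|dz|^2$, where $J(z)=(1+|z|^2)^2$. By conformal invariance of the Dirichlet Green function, particles move according to
\begin{equation}\label{traj}
\dot z=J(z)\,v[\omega/J](z).
\end{equation}
Here $v[f]$ is the planar velocity of the odd--odd extension of $f$, given in complex notation by
\begin{equation}\label{BS}
(v_1-iv_2)[f](z)=\frac{iz}\pi\int_Q\Big(\frac1{z^2-y^2}-\frac1{z^2-\bar y^2}\Big)f(y)\,dy_1dy_2 .
\end{equation}
We use the following form of the Kiselev--\v Sver\'ak lemma \cite[Lemma 2.1]{Z2}. If $f\in L^1\cap L^\infty(Q)$, then for $j=1,2$,
\begin{equation}\label{key}
v_j[f](z)=(-1)^jz_j\Big(\frac4\pi\int_{Q\cap\{|y|>|z|\}}\frac{y_1y_2}{|y|^4}f\,dy+b_j\Big),\qquad
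|b_j|\le C\|f\|_\infty\Big(1+\ln\frac{z_1+z_2}{z_j}\Big).
\end{equation}

Write $z=e^{-s+i\theta}$ and $p=-\ln\cos\theta$. Thus $z_1=e^{-s-p}$ and $\sin^2\theta=1-e^{-2p}$. Set
\[
\lambda(s,t)=\frac4\pi\int_0^s\!\!\int_0^{\pi/2}\omega(e^{-s'+i\theta},t)\sin\theta\cos\theta\,d\theta\,ds',\qquad\text{so that}\quad 0\le\partial_s\lambda\le\beta .
\]
For $s\ge0$ and $f=\omega/J$, the integral term in \eqref{key} is $\lambda+O(1)$, and $(J-1)\lambda=O(1)$. Hence $\dot z_j=(-1)^jz_j\big(\lambda+O(1+\ln(|z|/z_j))\big)$. It follows that there is an absolute constant $C_1\ge1$ such that, along trajectories in $\{s\ge0\}$,
\begin{equation}\label{sp}
|\dot s-\lambda(1-2\sin^2\theta)|\le C_1,\qquad |\dot p-2\lambda\sin^2\theta|\le C_1(1+p).
\end{equation}

\subsection{Shrinking regions and proof of Theorem \ref{T2}}

Define the absolute constants
\[
C_2=2C_1+1,\qquad M=4C_2/\beta,\qquad K=3C_2M+1,\qquad \ell_0=2M+4K/\beta,
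\]
and, for $a<b$, the compact sets
\[
W(a,b)=\{z:\ z_1>0,\ z_2\ge0,\ a+Mp\le s\le b-Mp\}.
\]
Suppose that $a\ge0$ and $\omega\ge h$ on $W(a,b)$, where $0<h\le1$. Integrating in $\theta$ gives, for $a\le a'\le b'\le b$,
\begin{equation}\label{fill}
\lambda(b')-\lambda(a')\ge\beta h\int_{a'}^{b'}\big(1-e^{-2(s-a)/M}-e^{-2(b-s)/M}\big)\,ds\ge\beta h(b'-a')-\beta M .
\end{equation}

\begin{lemma}\label{L3}
Let $h\in[\frac12,1]$, $a_0\ge0$ and $b_0-a_0\ge\ell_0$, and suppose that $\omega_0\ge h$ on $W(a_0,b_0)$. Let $a(t),b(t)$ solve
\[
a'=\lambda(a,t)+K,\qquad b'=\lambda(b,t)-K,\qquad a(0)=a_0,\quad b(0)=b_0 .
\]
Then for all $t\ge0$ we have $\omega(t)\ge h$ on $W(a(t),b(t))$, and
\begin{equation}\label{lower}
\ln\|\nabla\omega(t)\|_\infty\ge(b_0-a_0-\ell_0)\,e^{\beta ht}.
\end{equation}
Moreover, let $e^{-s_*(t)}$ be a trajectory on the equator. If $s_*-a$ and $b-s_*$ are both at least $\ell_0$ at time $0$, then both are nondecreasing.
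\end{lemma}

\begin{proof}
Consider a time at which $b>a$ and $\omega\ge h$ on $W(a,b)$. By \eqref{fill},
\begin{equation}\label{gap}
(b-a)'\ge\beta h(b-a)-\beta M-2K\ge\beta h(b-a-\ell_0).
\end{equation}
At points of $W(a,b)$ we have $s-a\ge Mp$, so \eqref{fill} also gives $\lambda(s)\ge\beta M(p-2)/2$. Since $\lambda\ge0$, and $\sin^2\theta\ge1/2$ when $p\ge2$,
\begin{equation}\label{angle}
\lambda(s)\sin^2\theta\ge\tfrac14\beta M(p-2)=C_2(p-2).
\end{equation}
Put $H_1=s-Mp-a(t)$ and $H_2=b(t)-Mp-s$. At a point of $W(a,b)$ where $H_1=0$ we have $\lambda(s)-\lambda(a)\le\beta Mp$. Where $H_2=0$ we have $\lambda(b)-\lambda(s)\le\beta Mp$. In either case \eqref{sp}, \eqref{angle} and $M\ge2$ show that the derivative along trajectories satisfies
\[
\dot H_i\le C_2M(1+p)-M\lambda(s)\sin^2\theta-K\le3C_2M-K=-1 .
\]
By compactness and continuity, $\dot H_i<0$ on these two boundary arcs for a short time afterwards. The rest of the boundary lies on the invariant equator. So during that time, backward trajectories starting in $W(a(t),b(t))$ cannot leave the moving region, and the bound $\omega\ge h$ persists. This bound is closed in time, and \eqref{gap} keeps $b-a\ge\ell_0$. It therefore holds for all $t$.

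Now \eqref{gap} and $a\ge0$ give $b(t)\ge\ell_0+(b_0-a_0-\ell_0)e^{\beta ht}$. We have $\omega\ge h$ at $z=e^{-b(t)}$ and $\omega=0$ at $z=0$, and these points are at spherical distance at most $2e^{-b(t)}$. Since $he^{\ell_0}\ge2$, \eqref{lower} follows.

Finally, $|s_*'-\lambda(s_*)|\le C_1\le K$ by \eqref{sp}. Thus \eqref{fill} gives the inequality \eqref{gap} for both $s_*-a$ and $b-s_*$, which proves the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The upper bound is \eqref{old}. Put $b_0=\ln(R/2)$, and assume $R\ge2e^{\ell_0}$. On $W(0,b_0)$ we have $|z|\le1$, and so
\[
x_2=\frac{2z_1}{1+|z|^2}\ge z_1=e^{-s-p}\ge\frac2R .
\]
Hence $\omega_0=1$ there. Lemma \ref{L3} with $h=1$ gives $\ln\|\nabla\omega(t)\|_\infty\ge(\ln(R/2)-\ell_0)e^{\beta t}$.
\end{proof}

\subsection{Formation of a plateau and proof of Theorem \ref{T3}}

Let $P(t)=e^{-s_*(t)}$ be a trajectory on the equator. We use the rescaled variable $\zeta=z/P(t)$, in which $W(s_*-\ell,s_*+\ell)$ becomes $W(-\ell,\ell)$. Define
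\[
D(\zeta)=|\ln\zeta_1|+\zeta_2,\qquad \cK=\{\zeta_1>0,\ \zeta_2\ge0,\ D(\zeta)\le D_0\},\qquad \ell_1=\frac{\ell_0+1}2 .
\]
We fix $D_0$ so large that $\cK$ contains $W(-\ell_1,\ell_1)$ and the half-disc $\{|\zeta-1|\le\frac12,\ \zeta_2\ge0\}$. On the compact set $\cK$, the functions $D(\zeta)$ and $|\zeta-1|$ are comparable.

\begin{lemma}\label{L4}
There are absolute constants $\varepsilon_1\in(0,\frac12]$ and $\ell\ge\ell_0$, with $\cK\subset W(-\ell,\ell)$, such that the following holds. Suppose that at some time $P\le e^{-\ell}$ and
\begin{equation}\label{flat}
1-\omega(P\zeta)\le\varepsilon_1\min\{1,|\zeta-1|\}\qquad\text{on }W(-\ell,\ell).
\end{equation}
Then at that time both one-sided derivatives of $D(\zeta(t))$ are at least $\frac\beta2D(\zeta)$, for every particle with $\zeta\in\cK$.
\end{lemma}

\begin{proof}
Constants in this proof do not depend on $\ell$ or $\varepsilon_1$, and $o(1)$ refers to $\ell\to\infty$. Put
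\[
j(\zeta)=\frac{J(P\zeta)}{J(P)},\qquad f(y)=\frac{\omega(Py)}{j(y)},\qquad \mu=-v_1[f](1).
\]
By \eqref{traj} and scaling, $\mu=-\dot P/P=s_*'$ and $\dot\zeta=j\,v[f](\zeta)+\mu\zeta$. By \eqref{sp}, \eqref{fill} and \eqref{flat},
\begin{equation}\label{mu}
\tfrac12\beta\ell-C\le\mu\le C(1+|\ln P|).
\end{equation}
We remove the linear strain by setting $V[f](\zeta)=v[f](\zeta)-v_1[f](1)\,(\zeta_1,-\zeta_2)$. Then
\begin{equation}\label{zeta}
\dot\zeta=j\,V[f](\zeta)+\mu\big((1-j)\zeta_1,\ (1+j)\zeta_2\big),
\end{equation}
and $|j-1|\le CP^2|\zeta-1|$ on $\cK$. From \eqref{BS},
\[
(V_1-iV_2)[f](\zeta)=\frac{i\zeta(1-\zeta^2)}\pi\int_Q\Big(\frac1{(\zeta^2-y^2)(1-y^2)}-\frac1{(\zeta^2-\bar y^2)(1-\bar y^2)}\Big)f(y)\,dy .
\]
This formula defines $V[g]$ for every bounded $g$. For $\zeta\in\cK$ and $y\in Q$ we have $|\zeta^2-\bar y^2|\ge|\zeta^2-y^2|\ge c|y-\zeta|(1+|y|)$, so
\begin{equation}\label{Vbound}
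|V[g](\zeta)|\le C|\zeta-1|\int_Q\frac{|g(y)|\,dy}{|y-\zeta|\,|y-1|\,(1+|y|)^2}\qquad(\zeta\ne1).
\end{equation}

We claim that
\begin{equation}\label{V1}
(V_1-iV_2)[1](\zeta)=\zeta_2+\beta\zeta\ln\zeta .
\end{equation}
For real $\zeta>0$, \eqref{BS} reads $v_1[g](\zeta)=-\frac4\pi\zeta\int_Qk_\zeta g\,dy$, where $k_\zeta(y)=y_1y_2|\zeta^2-y^2|^{-2}$. By scaling, the integral of $k_\zeta$ over $Q\cap\{|y|<S\}$ equals that of $k_1$ over $Q\cap\{|y|<S/\zeta\}$. Letting $S\to\infty$ gives $\int_Q(k_\zeta-k_1)\,dy=-\frac12\ln\zeta$, which is \eqref{V1} on the positive real axis. The field $V[1]-(\zeta_2,0)$ has zero divergence and zero curl in $Q$. So $(V_1-iV_2)[1]-\zeta_2$ is holomorphic in $Q$ and continuous up to that axis, and \eqref{V1} follows.

Since $1/J$ is Lipschitz, \eqref{flat} implies that on $Q$
\[
|1-f(y)|\le(\varepsilon_1+CP)|y-1|+\mathbf 1_{Q\setminus W(-\ell,\ell)}(y).
\]
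As $\ell\to\infty$, the sets $Q\setminus W(-\ell,\ell)$ decrease to the empty set and are eventually at a positive distance from $\cK$. By \eqref{Vbound} and dominated convergence, $|V[f]-V[1]|\le(C\varepsilon_1+o(1))|\zeta-1|$ uniformly on $\cK$. We insert this, \eqref{mu} and \eqref{V1} into \eqref{zeta}, and obtain on $\cK$
\begin{align*}
\Big|\frac d{dt}\ln\zeta_1-\beta\ln\zeta_1\Big|&\le C\zeta_2+(C\varepsilon_1+o(1))D,\\
\dot\zeta_2&\ge(\mu-C)\zeta_2-(C\varepsilon_1+o(1))D .
\end{align*}
Both one-sided derivatives of $D$ are therefore at least
\[
\beta|\ln\zeta_1|+(\mu-C)\zeta_2-(C\varepsilon_1+o(1))D .
\]
By \eqref{mu}, this is at least $\frac\beta2D$ when $\varepsilon_1$ is small and $\ell$ is large.
\end{proof}

We can now give a local criterion for growth at the maximal rate.

\begin{lemma}\label{L5}
Let $\ell$ be as in Lemma \ref{L4}. There is an absolute constant $\varepsilon>0$ with the following property. If $0<P_0\le e^{-\ell}$ and
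\begin{equation}\label{crit}
1-\omega_0(P_0\zeta)\le\varepsilon\min\{1,|\zeta-1|\}\qquad\text{on }W(-\ell,\ell),
\end{equation}
then $\ln\|\nabla\omega(t)\|_\infty\ge c\,t^{-2}e^{\beta t}$ for all large $t$.
\end{lemma}

\begin{proof}
Let $P(t)$ be the trajectory starting at $P_0$. Apply Lemma \ref{L3} with $h=1-\varepsilon$, $a_0=s_*(0)-\ell$ and $b_0=s_*(0)+\ell$. For all $t\ge0$ it gives
\begin{equation}\label{coarse}
P(t)\le e^{-\ell},\qquad 1-\omega(P(t)\zeta,t)\le\varepsilon\quad\text{on }W(-\ell,\ell).
\end{equation}
Suppose that \eqref{flat} holds on $[0,T]$. By Lemma \ref{L4}, a particle that is in $\cK$ at a time $t\le T$ was in $\cK$ at all earlier times, and $D(\zeta(0))\le e^{-\beta t/2}D(\zeta(t))$. Hence \eqref{crit} yields
\begin{equation}\label{decay}
1-\omega(P(t)\zeta,t)\le C_3\varepsilon e^{-\beta t/2}\min\{1,|\zeta-1|\}\qquad(\zeta\in\cK,\ t\le T),
\end{equation}
with an absolute constant $C_3\ge1$. Choose $\varepsilon=\varepsilon_1/(4C_3)$.

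Then \eqref{flat} holds for a short time after $T$. Where $|\zeta-1|\ge1/4$, this follows from \eqref{coarse}. Where $|\zeta-1|\le1/4$, it follows from \eqref{decay} at time $T$, because the velocity is Lipschitz and so $|\zeta(T)-1|\le2|\zeta(t)-1|$ for $t$ close to $T$. Since \eqref{flat} holds initially and is closed in time, it holds for all times, and so does \eqref{decay}.

Given a large $t$, put $t_1=(2/\beta)\ln t$. By \eqref{decay}, $\omega(t_1)\ge1-1/t$ on $W(s_*(t_1)-\ell_1,s_*(t_1)+\ell_1)$. Apply Lemma \ref{L3} again, from time $t_1$ and with $h=1-1/t$. Since $2\ell_1-\ell_0=1$, we get
\[
\ln\|\nabla\omega(t)\|_\infty\ge e^{\beta(1-1/t)(t-t_1)}\ge e^{-\beta}\,t^{-2}e^{\beta t}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\mathcal U$ be the interior, in $C^1_{\rm odd}$, of the set of nonzero $\omega_0\in\mathcal C$ for which $\omega_0/\|\omega_0\|_\infty$ satisfies \eqref{crit} with some $P_0\le e^{-\ell}$. Multiplying the datum by a positive constant rescales time by the same constant. Thus \eqref{exact} holds on $\mathcal U$, by Lemma \ref{L5} and \eqref{old}. It remains to prove density.

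Choose a smooth function $w$ with compact support in the closed upper half-plane, odd in $\zeta_1$, such that:
\begin{itemize}
\item $0\le w\le1$ on $\overline Q$, and $w=1$ only at $\zeta=1$;
\item $\partial_2w(1)<0$;
\item $w>1-\varepsilon/2$ and $|\nabla w|<\varepsilon$ on $W(-\ell,\ell)$.
\end{itemize}
For example, cut off $1-\nu_0(\zeta_2+(\zeta_1-1)^2)$ outside a neighborhood of $W(-\ell,\ell)$, with $\nu_0>0$ small, and extend it oddly. Given $g\in\mathcal C$ and $\nu>0$, fix $B>\|g\|_\infty+\nu$ and set
\[
\omega_*=g+\nu x_2+B\,w(z/r).
\]
The last term has $W^{1,q}$ norm $O(Br^{2/q-1})$. It therefore suffices to show that $\omega_*\in\mathcal U$ for all small $r>0$.

Fix a small $r$, and let $\omega_0\in C^1_{\rm odd}$ be sufficiently close to $\omega_*$. Oddness gives $|\omega_0-\omega_*|\le C\|\omega_0-\omega_*\|_{C^1}|x_2|\le\nu|x_2|$, so $\omega_0\in\mathcal C$. Consider $\hat\omega(\zeta)=\omega_0(r\zeta)/B$. Since $g+\nu x_2$ vanishes at $z=0$, the function $\hat\omega$ is as close to $w$ as we wish in $C^1$ on a fixed half-disc containing the support of $w$. Outside that half-disc it is bounded by a fixed number less than one.

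Hence $\hat\omega$ attains its maximum at a point $\zeta'$ close to $1$. This point is real, because $\partial_2\hat\omega<0$ near $1$. The function $\hat\omega(\zeta'\zeta)/\hat\omega(\zeta')$ equals one at $\zeta=1$ and inherits the third property of $w$. This gives \eqref{crit} for $\omega_0/\|\omega_0\|_\infty$ with $P_0=r\zeta'$: use the gradient bound for $|\zeta-1|\le1/2$, and the lower bound $1-\varepsilon/2$ elsewhere. Thus $\omega_*\in\mathcal U$.

Finally, polynomials that are odd in $x_2$ are dense in $C^1_{\rm odd}$, so $\mathcal U$ contains some of them.
\end{proof}

\section{Rotating sphere}

Suppose that the sphere rotates about the $x_3$-axis with constant angular speed $\Omega$, and let $\xi=\omega+2\Omega x_3$ be the absolute vorticity. After a rotation about that axis through the angle $\Omega t$, the function $\xi$ becomes a solution of the non-rotating equation; see \cite[Section 4]{CFQ}. This change of variables preserves $\Sp_+$ and all the norms used above. Hence Theorems \ref{T1}, \ref{T2} and \ref{T3} hold with $\xi$ in place of $\omega$, with constants independent of $\Omega$. They also describe the growth of the relative vorticity, since $|\nabla\xi-\nabla\omega|\le2|\Omega|$.

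\end{document}
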